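\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}

\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}
\newcommand{\hc}{\hat{c}}
\newcommand{\hn}{\hat{n}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cE}{{\cal E}}

\begin{document}
\title{Optimal error scaling of measurement induced multiqubit gates in optical cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a deterministic $N$-qubit Toffoli gate for atoms in an optical cavity of cooperativity $C$, with an error of order $\sqrt{N}/C$. It uses laser pulses, one auxiliary atom, and a photon counter of finite efficiency. For $N\ll C$ this scaling improves on both the $1/\sqrt{C}$ of one-step gates and the $N\log(C)/C$ of a sequence of measurement induced two-qubit gates. We also prove that if the atoms communicate only through the cavity and spontaneous emission is an error, then no choice of light, measurements, and feedback gives an error below a constant times $\min\{\sqrt{N}/C,1/\sqrt{C}\}$. This is therefore the optimal scaling for all $N$.
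\end{abstract}

\maketitle

An optical cavity lets any atom in a register interact with any other, but the interaction comes with photon loss at a rate $\kappa$ and spontaneous emission at a rate $\gamma$. For an atom-cavity coupling $g$, the quality of a gate is governed by the cooperativity $C=g^2/\kappa\gamma$. Gates based on the coherent exchange of photons \cite{pellizzari,zheng} must avoid both kinds of decay and have errors of order $1/\sqrt{C}$. S\o rensen and M\o lmer \cite{sm} showed that measurements can do better. By homodyne detection of transmitted light they obtained a deterministic {\sc control-not} gate with an error of order $\log(C)/C$, even with inefficient detectors. Here we improve and extend this result by finding the best possible scaling for the gate
\begin{equation}
U=1-2|0\ldots0\ra\la0\ldots0|
\label{eq:U}
\end{equation}
on any number $N\geq2$ of atoms. Up to single-qubit rotations $U$ is the $N$-qubit Toffoli gate, and for $N=2$ it is the {\sc control-not}.

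There are several proposals for implementing $U$ directly in a cavity \cite{duan,borregaard,qin,jandura}. The heralded gate of Ref.\ \cite{borregaard} has a conditional error of order $1/C$, but it fails with probability about $3/\sqrt{C}$. The deterministic gates of Ref.\ \cite{jandura} have errors of order $N/\sqrt{C}$. Better scalings are known for preparing fixed states \cite{kastoryano,ramette}, where there is no unknown input to protect. One may also decompose $U$ into $O(N)$ two-qubit gates \cite{barenco} and use the scheme of Ref.\ \cite{sm}. To our knowledge, the best unconditional error so far is thus of order $\min\{N\log(C)/C,1/\sqrt{C}\}$, and no lower bound is known that covers measurements and feedback.

We define the error as $\epsilon=1-\min_\psi\la\psi|U^\dagger\rho\, U|\psi\ra$, where $\rho$ is the output for the input $|\psi\ra$ and no outcomes are discarded. (An average over inputs would be uninformative, since for large $N$ it hardly distinguishes $U$ from the identity.) As in Ref.\ \cite{sm}, an atom that emits spontaneously ends up in a state $|o\ra$ and is lost. We first show that one can achieve
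\begin{equation}
\epsilon\leq\min\left\{\frac{A\sqrt{N}}{\eta C},\ \frac{2\pi}{\sqrt{C}}\right\},
\label{eq:upper}
\end{equation}
where $A$ is an absolute constant and $\eta$ is the probability that a photon leaving the cavity is counted. The first entry is new, and the second is essentially that of Ref.\ \cite{borregaard}. We then prove that every protocol in which the atoms communicate only through the cavity has
\begin{equation}
\epsilon>\frac{1}{64}\min\left\{\frac{\sqrt{N-1}}{C_0},\ \frac{1}{\sqrt{C_0}}\right\}.
\label{eq:lower}
\end{equation}
Here $C_0=g^2/\kappa'\gamma\geq1$, and $\kappa'$ is the part of the cavity loss that cannot be recovered. For fixed $\eta$ and $\kappa'/\kappa$ the two bounds agree up to a constant factor.

The idea of the scheme is as follows. Light in the cavity can sense whether any atom is in $|1\ra$, but lost photons normally reveal the answer to the environment. We construct a probe that hides the answer, at the price of an error that grows with the number of atoms exposed to the light. We therefore expose only a few atoms at a time. All atoms in $|1\ra$ are rotated step by step towards a marker state, and the rotation is halted coherently once a marked atom is found. The steps have size $1/\sqrt{N}$ in case all atoms are in $|1\ra$, and about $\sqrt{N}$ steps are needed in case only one is.

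Each qubit atom has three uncoupled ground states, $|0\ra$, $|1\ra$, and the marker $|2\ra$. A fourth ground state $|f\ra$ is coupled by the cavity to an excited state $|e\ra$ with detuning $\delta$. The auxiliary atom has a `level' and a `memory' degree of freedom, and the light acts only on the level, as for the atoms in Ref.\ \cite{sm}. Its ground levels $|u\ra$ and $|u'\ra$ are uncoupled. A laser of strength $\Omega$ couples a level $|h\ra$ to $|e\ra$, and the cavity couples $|e\ra$ to $|f\ra$, both with detuning $\Delta$. The memory needs $O(\log^2N)$ states. We assume ideal operations on the ground states of single atoms, equal couplings $g$, and no dark counts.

Let $n$ qubit atoms be in $|f\ra$, and let the auxiliary atom start in $|h\ra$. The system then holds at most one excitation. Denote by $\alpha_h$ and $\alpha_e$ the amplitudes for the auxiliary atom to be in $|h\ra$ and $|e\ra$, by $\alpha_c$ the amplitude for a cavity photon, and by $\alpha_d$ that for a symmetric excitation of the $n$ atoms. They obey
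\begin{equation}
\begin{split}
i\dot\alpha_h&=\Omega\alpha_e,\\
i\dot\alpha_e&=\Omega\alpha_h+g\alpha_c+(\Delta-i\gamma/2)\alpha_e,\\
i\dot\alpha_c&=g\alpha_e+g\sqrt{n}\,\alpha_d-i(\kappa/2)\alpha_c,\\
i\dot\alpha_d&=g\sqrt{n}\,\alpha_c+(\delta-i\gamma/2)\alpha_d .
\end{split}
\end{equation}
We take $\Omega\to0$ at fixed scaled time $\tau=\kappa\Omega^2t/g^2$. The last three amplitudes are damped and follow $\alpha_h$ adiabatically \cite{reiter}, which gives
\begin{equation}
\alpha_h=e^{-\zeta_nr_n\tau/2},\qquad \alpha_c=-\frac{\Omega}{g}\,r_n\alpha_h,
\label{eq:solution}
\end{equation}
with
\begin{equation}
\zeta_n=1+\frac{4nC}{1+2i\delta/\gamma},\qquad
\frac{1}{r_n}=1+\zeta_n\frac{1+2i\Delta/\gamma}{4C}.
\end{equation}
Since this is a limit of a finite linear system, the corrections can be made as small as desired for given $N$ and $C$. A photon leaves the cavity with the wave function $-r_n\alpha_h(\tau)$, normalized with respect to $d\tau$, and the auxiliary atom is then in $|f\ra$.

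We choose $\Delta=0$ and $\delta=C\gamma/\pi$, so that $\zeta_n=1+2\pi n/(i+\pi/2C)$. Then ${\rm Re}\,\zeta_n\geq1$, which implies $|r_n|\leq1$ and ${\rm Re}(\zeta_nr_n)\geq0$. We also have $|\zeta_n|\leq1+2\pi n$, $|\zeta_n-1+2\pi in|\leq\pi^2n/C$, and $|1-r_n|\leq|\zeta_n|/4C$. Together these give $|\zeta_nr_n-1+2\pi in|\leq\pi^2(1+n)^2/C$, and hence for $\tau\leq1$
\begin{equation}
\begin{split}
|\alpha_h-e^{-\tau/2+i\pi n\tau}|&\leq\pi^2(1+n)^2/2C,\\
|r_n\alpha_h-e^{-\tau/2+i\pi n\tau}|&\leq\pi^2(1+n)^2/C.
\end{split}
\label{eq:probe}
\end{equation}
Up to these corrections the emission rate is independent of $n$, which appears only in a phase. If the time of emission is known, this phase can be removed by single-atom operations, and the lost photon does no harm. This is a form of the path independence used for bosonic qubits \cite{ma}, here applied to the auxiliary atom of Ref.\ \cite{borregaard}.

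The same emission process tests whether the auxiliary atom is in a given level. With no qubit atom in $|f\ra$, we move that level to $|h\ra$ and the other occupied levels to $|u\ra$ and $|u'\ra$. We then drive until $|h\ra$ is empty, return $|f\ra$ to $|h\ra$, and repeat. The test is positive at the first click, and negative if a large fixed number of repetitions gives none. The other levels are never excited and remain untouched. From the tested level each repetition yields a photon with probability $r_0=4C/(1+4C)$, so a click precedes any spontaneous emission with probability
\begin{equation}
\frac{\eta r_0}{1-(1-\eta)r_0}=\frac{4\eta C}{1+4\eta C}.
\end{equation}
The emitted light is independent of the memory and of the qubits. The part of the state without spontaneous emission thus differs in norm from the result of an ideal test by less than $1/4\eta C$, and only the positive outcome contributes to this difference.

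Now let $\hn$ count the marked atoms, and let $\Pi$ be any projector on the memory. Our basic operation is
\begin{equation}
W(\phi,\Pi)=\exp(i\phi\,\hn\,\Pi),\qquad 0<\phi\leq\pi,
\end{equation}
which we implement up to a random sign of $\phi$. Put $\tau_0=\phi/\pi$ and prepare the level in a state proportional to $e^{-\tau_0/2}|u\ra+|h\ra$. The laser is applied for the scaled time $\tau_0$, divided into $J\geq C$ equal slices. The marked atoms are moved from $|2\ra$ to $|f\ra$ during each slice, and between slices we test whether the auxiliary atom is in $|f\ra$. If it is found there after the slice ending at $\tau'$, we apply $e^{-i\pi\hn\tau'}$, reset the level, and make a new attempt.

Apart from the corrections in Eq.\ (\ref{eq:probe}), all tests are negative with probability $2/(1+e^{\tau_0})>1/2$, and the level is then left in $(|u\ra+e^{i\phi\hn}|h\ra)/\sqrt{2}$. We transfer this phase to the memory as in Ref.\ \cite{vidal}: we exchange $|u\ra$ and $|h\ra$ on the range of $\Pi$ and test for $|h\ra$. A negative result gives $W(\phi,\Pi)$. A positive result gives $e^{i\phi\hn}W(-\phi,\Pi)$, and we undo the first factor.

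To bound the error, let ${\cal V}$ be the linear map that describes this procedure when no atom emits spontaneously, with the light and the detector record included in its output. Let ${\cal V}_0$ be the ideal map, which applies $W(\pm\phi,\Pi)$ and leaves the light and the record in states independent of the input. For given $n$, one attempt deviates from its ideal version by the two terms in Eq.\ (\ref{eq:probe}), by at most $\pi n/J$ from the variation of the phase within a slice, and by $1/4\eta C$ from its one possible positive test. The sum is below $16(1+n)^2/\eta C$. In the ideal procedure, attempt number $i+1$ is reached with an amplitude of at most $2^{-i/2}$. Both maps preserve the configuration of the qubit atoms, so summing over attempts gives
\begin{equation}
\|({\cal V}-{\cal V}_0)\psi\|\leq\frac{60}{\eta C}\,\|(1+\hn)^2\psi\|
\label{eq:Werror}
\end{equation}
for any state $\psi$. The constant leaves room for a finite $\Omega$ and for cutting off all repetitions at a large finite number.

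We now build $U$ from $W$. Define $M=\lceil\log_2\sqrt{N}\rceil$, $m=\lfloor\log_2N\rfloor$, and $\theta=\pi/2^{M+1}$, so that $N\theta^2\leq\pi^2/4$. Let $R$ rotate every qubit atom in the plane of $|1\ra$ and $|2\ra$, with $|1\ra\to\cos\theta|1\ra+\sin\theta|2\ra$. The memory starts in an empty state $|\emptyset\ra$ and has further states $|l,v\ra$ with $1\leq l\leq M$ and $0\leq v\leq m$. For $l=1,\ldots,M$ we carry out a stage with two parts:

(i) Apply $R$ followed by $W(\pi,1-|\emptyset\ra\la\emptyset|)$, and do this $2^l$ times.

(ii) For $v=0,\ldots,m$ apply $W(\pi/2^v,\Pi_{lv})$, where $\Pi_{lv}$ projects on $(|\emptyset\ra-|l,v\ra)/\sqrt{2}$.

If the memory is empty, part (i) rotates the atoms by $\Theta_l=2^l\theta$. Otherwise each step is $ZR$ with $Z=(-1)^{\hn}$. Since $ZRZ=R^{-1}$, the steps then cancel in pairs, and this echo is what halts the rotation. The doubling of the angles is borrowed from quantum search with an unknown number of solutions \cite{boyer}.

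Part (ii) uses the angles of Ref.\ \cite{hoyer} to record exactly whether any atom is marked. Suppose the memory is empty and $n$ is an odd multiple of $2^{v_0}$. The operations with $v<v_0$ are then the identity. The one with $v=v_0$ equals $1-2\Pi_{lv}$ and takes $|\emptyset\ra$ to $|l,v_0\ra$, which the remaining operations leave alone. If $n=0$, or if the memory was filled at an earlier stage, nothing happens. Whenever the state overlaps $\Pi_{lv}$, the phase $\pi n/2^v$ is a multiple of $\pi$. The random sign of $\phi$ therefore never matters, neither here nor in part (i).

Consider an input with $k$ atoms in $|1\ra$. The branch with an empty memory leaves each stage with no marked atoms and with its amplitude multiplied by $\cos^k\Theta_l$. Since $\Theta_M=\pi/2$, the memory is empty at the end if and only if $k=0$. We now change the sign of $|\emptyset\ra$ and run the sequence backwards. The backward run passes through the same states as the forward run, up to this sign, and with ideal operations the result is exactly $U$.

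The sequence uses $W$ a total of $2[2^{M+1}-2+M(m+1)]=O(\sqrt{N})$ times. Replace the ideal maps by the real ones one at a time, starting with the last. Because ${\cal V}$ does not increase norms, the final state deviates from the ideal one by at most the sum of the bounds (\ref{eq:Werror}), evaluated in the \emph{ideal} intermediate states. The error $\epsilon$ is at most twice this sum. It remains to show that $\la(1+\hn)^4\ra$ is bounded by a constant in these states. The set of atoms in $|0\ra$ is conserved, so it suffices to consider basis inputs.

Put $y_l=k\Theta_l^2$, so that $y_1\leq\pi^2$ and $y_{l+1}=4y_l$. The memory is empty at the start of stage $l$ with a probability $w_l$, where $w_1=1$ and $w_l\leq\cos^{2k}\Theta_{l-1}\leq e^{-y_l/4}$ for $l\geq2$. In this branch each of the $k$ atoms is marked independently, with probability at most $\Theta_l^2$. During part (ii), and after any even number of steps of part (i), the branches recorded at earlier stages have the same distribution of marks as when they were recorded. At these times
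\begin{equation}
\begin{split}
\la(9/8)^{\hn}\ra-1&\leq\sum_lw_l\,(e^{y_l/8}-1)\\
&\leq e^{\pi^2/8}-1+\sum_{l\geq2}\frac{y_l}{8}e^{-y_l/8}<4,
\end{split}
\end{equation}
because $y_l=\frac43(y_l-y_{l-1})$ bounds the last sum by $\frac43\int_0^\infty e^{-x}dx$. After an odd number of steps, one more $R$ has acted. For a single atom $R^\dagger\hn R\leq2\theta^2+2\hn$, and hence
\begin{equation}
R^\dagger(17/16)^{\hn}R\leq(1+\theta^2/8)(9/8)^{\hn}.
\end{equation}
Taking the tensor product over all atoms shows that $\la(17/16)^{\hn}\ra<5e^{\pi^2/32}<7$ at all times. This bounds every moment of $\hn$ independently of $N$ and $k$, and proves the first entry of Eq.\ (\ref{eq:upper}).

For very large registers the one-step strategy of Ref.\ \cite{borregaard} is preferable. Move all atoms in $|1\ra$ to $|f\ra$, set $\delta=0$ and $\Delta=\gamma\sqrt{C}$, and drive the auxiliary atom from $|h\ra$ for $\tau=\pi/\sqrt{C}$. Equation (\ref{eq:solution}) gives $\alpha_h=\exp[-\pi\sqrt{C}/(\beta_k+i\sqrt{C})]$ with $\beta_k=\frac12+2C/(1+4kC)$. Since $\beta_0>2C$ and $\beta_k<1$ for $k\geq1$, this amplitude is within $\pi/\sqrt{C}$ of $+1$ for $k=0$ and of $-1$ otherwise. We obtain $-U$ with $\epsilon\leq2\pi/\sqrt{C}$, which completes the proof of Eq.\ (\ref{eq:upper}).

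We next show that no other strategy scales better. We allow the qubit atoms any number of levels. Atom $j$ couples to the cavity mode $\hc$ through $g(\sigma_j^\dagger\hc+\hc^\dagger\sigma_j)$, where $\sigma_j^\dagger\sigma_j$ is bounded by the projector on its excited states, and these states decay to $|o\ra$ at the rate $\gamma$. The atom may undergo arbitrarily fast single-atom operations that leave $|o\ra$ alone. Both these operations and $\sigma_j$ may depend on classical instructions, but information passes from the atom to the apparatus only through the cavity. The apparatus is arbitrary. It may inject any state of light, couple the cavity to a perfect quantum computer, make any measurement, and compute the instructions from the results. It only has to accept a cavity loss at the rate $\kappa'$ into an inaccessible vacuum reservoir.

Bounds on the scattering needed to \emph{measure} an object are known \cite{massar,volz}. Our argument compares runs with and without a given atom, as in the lower bound for quantum search \cite{bbbv}. Its main new element is a use of the fact that a gate must also hide its input from the reservoir.

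Let $p_j$ be the probability that atom $j$ is the first qubit atom to decay. For every input, $\sum_jp_j\leq\epsilon$. Fix $j$, and add an instruction that sets $\sigma_j=0$ as soon as another qubit atom decays, which does not change the fidelity. We purify the whole evolution and split the reservoir into two halves, each with the rate $\kappa'/2$. Each half receives a copy of all classical instructions, and we call the resulting systems $\cE_1$ and $\cE_2$. Atom $j$ may be taken to read its instructions from $\cE_1$. By `the rest' we mean everything except $\cE_1$, atom $j$, and the private environment of that atom.

Define $L=\sqrt{\kappa'/2}\,\hc$ and $K=ig\sigma_j/\sqrt{\kappa'/2}$. In a time $dt$, the coupling to atom $j$ and the first half of the loss act as the isometry
\begin{equation}
\begin{split}
V={}&[1-(\tfrac12L^\dagger L+L^\dagger K-K^\dagger L)dt]\,|0\ra_b\\
&+\sqrt{dt}\,L\,|1\ra_b,
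\end{split}
\end{equation}
where $b$ is a fresh mode of $\cE_1$. Let $V_0$ be the same map with $K=0$. We compare $V$ with a cascaded evolution \cite{cascade}, in which the atom only sees light that has already been lost and is subject to an extra damping:
\begin{equation}
\begin{split}
\tilde V={}&(1-\tfrac12K^\dagger Kdt)\,e^{\sqrt{dt}(K^\dagger\hat b-K\hat b^\dagger)}\,V_0\\
={}&[1-(\tfrac12L^\dagger L+K^\dagger K-K^\dagger L)dt]\,|0\ra_b\\
&+\sqrt{dt}\,(L-K)\,|1\ra_b .
\end{split}
\label{eq:cascade}
\end{equation}
Terms that do not contribute to first order in $dt$ are omitted. Direct multiplication gives
\begin{equation}
V^\dagger\tilde V=\tilde V^\dagger\tilde V=1-K^\dagger K\,dt .
\label{eq:identity}
\end{equation}

Let $\psi$ be the true state, and let $\tilde\psi$ be the state obtained with $\tilde V$ in place of $V$. All other steps are isometries common to both. Put
\begin{equation}
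s=\int\|K\psi\|^2dt\leq2C_0p_j,\qquad q=\int\|K\tilde\psi\|^2dt .
\end{equation}
By Eq.\ (\ref{eq:identity}) and the Cauchy-Schwarz inequality, the final states satisfy $\|\tilde\psi\|^2=1-q$ and ${\rm Re}\la\psi|\tilde\psi\ra\geq1-\sqrt{sq}$. Hence $0\leq\|\psi-\tilde\psi\|^2\leq2\sqrt{sq}-q$, so that
\begin{equation}
q\leq4s .
\label{eq:qs}
\end{equation}

In the cascaded evolution, every operation involving atom $j$ acts only on that atom, its private environment, and parts of $\cE_1$ that the apparatus has already released. All these operations can be postponed to the end. Thus $\tilde\psi=G\psi^0$, where $\psi^0$ results from a run in which atom $j$ is decoupled and idle, and $G$ is a contraction that does not act on the rest. Let $\rho$ and $\rho^0$ denote reduced states of $\psi$ and $\psi^0$. If atom $j$ starts in $|x\ra$, then
\begin{equation}
q=\Tr(Q_x\,\rho^0_{\cE_1}),\qquad Q_x=1-\la x|G^\dagger G|x\ra,
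\label{eq:effect}
\end{equation}
where $0\leq Q_x\leq1$ does not depend on the input of the other atoms.

We compare states by the Bures distance $d$, the least distance between their purifications \cite{uhlmann}. It obeys the triangle inequality and does not increase when systems are discarded or measured. Moreover, $\sqrt{\Tr Q\rho}$ changes by at most $d$ between two states if $0\leq Q\leq1$. The vector $G\psi^0\oplus\sqrt{1-G^\dagger G}\,\psi^0$ purifies $\rho^0_{\rm rest}$, and its overlap with $\psi$ is $\la\psi|\tilde\psi\ra$. Therefore
\begin{equation}
d(\rho_{\rm rest},\rho^0_{\rm rest})\leq(4sq)^{1/4}\leq2\sqrt{s}.
\label{eq:removal}
\end{equation}

We apply these relations to three inputs, all with atom $N$ in $|+\ra$, where $|\pm\ra=(|0\ra\pm|1\ra)/\sqrt2$. In input $a$ the other atoms are all in $|0\ra$, and in input $b$ they are all in $|1\ra$. We choose $j<N$ such that $p_j(a)+p_j(b)\leq2\epsilon/(N-1)$. Input $a'$ is $a$ with atom $j$ changed to $|1\ra$. Then
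\begin{equation}
s(a)+s(b)\leq s_0\equiv\frac{4C_0\epsilon}{N-1},\qquad s(a')\leq s_1\equiv2C_0\epsilon .
\end{equation}

A good gate leaves $\cE_2$ in nearly the same state for $a$ and $b$. To see this, let $S$ be the operator on the qubit atoms that exchanges $U|a\ra$ and $U|b\ra$ and leaves their orthogonal complement unchanged. For the inputs $(|a\ra\pm|b\ra)/\sqrt2$, the outputs have $\pm\la S\ra\geq1-2\epsilon$. Adding these two inequalities gives ${\rm Re}\la\psi(a)|S|\psi(b)\ra\geq1-2\epsilon$, so the two states of $\cE_2$ are at a distance of at most $2\sqrt\epsilon$. Since $\cE_2$ belongs to the rest, Eq.\ (\ref{eq:removal}) implies
\begin{equation}
d\big(\rho^0_{\cE_2}(a),\rho^0_{\cE_2}(b)\big)\leq2\sqrt{s(a)}+2\sqrt{s(b)}+2\sqrt\epsilon .
\end{equation}
With atom $j$ decoupled, $\cE_1$ and $\cE_2$ enter symmetrically, so the same bound holds for $\cE_1$. In addition, the decoupled runs for $a$ and $a'$ give the same states of $\cE_1$ and of the rest. Atom $j$ starts in $|1\ra$ for both $a'$ and $b$, so $q(a')$ and $q(b)$ are expectation values of the same operator $Q_1$ in Eq.\ (\ref{eq:effect}). Using Eq.\ (\ref{eq:qs}) for $q(b)$, we find
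\begin{equation}
\begin{split}
\sqrt{q(a')}&\leq2\sqrt{s(a)}+4\sqrt{s(b)}+2\sqrt\epsilon\\
&\leq\sqrt{20s_0}+2\sqrt\epsilon .
\end{split}
\end{equation}

Finally, consider the distance $d_N$ between the output states of atom $N$ for the inputs $a$ and $a'$. The gate must leave this atom in $|-\ra$ for $a$ and in $|+\ra$ for $a'$, each with probability at least $1-\epsilon$. A measurement of $|-\ra\la-|$ then shows that $d_N^2\geq2-4\sqrt\epsilon$. On the other hand, Eq.\ (\ref{eq:removal}) compares both outputs with the same decoupled run, so
\begin{equation}
\sqrt{2-4\sqrt\epsilon}\leq2\sqrt{s_0}+\left(2\sqrt{20s_0s_1}+4\sqrt{s_1\epsilon}\right)^{1/2}.
\label{eq:final}
\end{equation}
Suppose that Eq.\ (\ref{eq:lower}) fails. Then $\epsilon\leq1/64$, $s_0\leq4/64$, $\sqrt{s_0s_1}\leq\sqrt8/64$, and $\sqrt{s_1\epsilon}\leq\sqrt2/64$. The left side of Eq.\ (\ref{eq:final}) is at least $\sqrt{3/2}>1.22$, while the right side is at most $(4+\sqrt{31})/8<1.20$. This contradiction proves Eq.\ (\ref{eq:lower}).

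To conclude, the least error of a deterministic $N$-qubit Toffoli gate in a cavity scales as $\min\{\sqrt{N}/C,1/\sqrt{C}\}$. For two qubits this removes the logarithm from the result of Ref.\ \cite{sm}, at the cost of an auxiliary atom and photon counting. For many qubits it extends the range in which $1/\sqrt{C}$ can be beaten from $N\sim\sqrt{C}/\log C$ to $N\sim C$, and shows that the range cannot be extended further. At $N=\sqrt{C}$, for example, the error falls from order $C^{-1/2}$ to order $C^{-3/4}$. These are statements about scaling. Our estimates give a large constant $A$, and weak driving makes the gate slow, so we claim no advantage for present-day cavities. The lower bound does not cover qubit atoms with a separate readout channel, or encodings that survive spontaneous emission.

\end{document}
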